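\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Laz}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HF}{\mathbf H_F}
\newcommand{\Ha}{\mathbf H_a}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
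\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\lbr}{[\![}
\newcommand{\rbr}{]\!]}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}

\title[The formal affine Hecke algebra over arbitrary coefficients]
{The formal affine Hecke algebra and the Steinberg variety over arbitrary coefficients}
\author{Claude}
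\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao and Zhong realized the formal affine Hecke algebra as the equivariant oriented cohomology of the Steinberg variety, under restrictions on the group, the base field and the coefficient ring. We remove these restrictions. We then prove that this convolution algebra is the completed degenerate affine Hecke algebra, for every formal group law, once the primes not exceeding the Coxeter number $h$ are invertible. The earlier comparison theorems require rational coefficients. More precisely, an isomorphism of the standard shape exists if and only if the $p$-series of the formal group law vanishes modulo $p$ for every prime $p\le h$. In particular, the completed affine Hecke algebra and its degeneration are isomorphic over $\Z[1/h!]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two classical algebras are obtained by convolution on the Steinberg variety. Equivariant $K$-theory gives the affine Hecke algebra \cite{KL,CG}, and equivariant homology gives the degenerate affine Hecke algebra $H_{deg}$ \cite{Lus88}. Lusztig \cite{Lus89} showed that in characteristic zero they become isomorphic after completion. His isomorphism is built from the exponential, so it has every prime in its denominators.

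Let $G$ be a connected reductive group, not a torus, over an algebraically closed field $k$. Let $B$ be a Borel subgroup, $\fn\subset\fg$ the Lie algebra of its unipotent radical, and $\cB=G/B$. Put $\tN=G\times^B\fn$. The Steinberg variety is $Z=\tN\times_\fg\tN$, and the Springer fiber $\cB_x$ is the fiber of $\tN\to\fg$ over a nilpotent element $x$. We write $h$ for the largest Coxeter number of a simple factor of $G$.

An oriented theory $A$ has a formal group law $F$ over $R=A(\pt)$. Modifying a construction of Hoffnung, Malag\'on-L\'opez, Savage and Zainoulline \cite{HMSZ}, Zhao and Zhong \cite{ZZ} attached to $(R,F)$ the formal affine Hecke algebra $\HF$. Their main theorem gives an isomorphism $\HF\cong A_{G\times\Gm}(Z)$, and an action of $\HF$ on $A(\cB_x)$, under the following hypotheses:
\begin{itemize}
\item $G$ is semi-simple and simply connected;
\item the torsion index is regular in $R$, and $2$ is invertible if $G$ has a factor of type $C_l$, $l\ge1$;
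\item $k$ has characteristic zero, and $A$ comes from algebraic cobordism by extension of scalars.
\end{itemize}
They also identify $\HF$ with the completion of $R\otimes H_{deg}$ when $R\supseteq\Q$, using an isomorphism between $F$ and the additive law $F_a$.

In this paper we drop the three hypotheses, and we replace the condition $R\supseteq\Q$ by a sharp one. Let $\Ha$ be the completion of $R\otimes H_{deg}$, and let $[p]_F$ be the $p$-series of $F$.

\begin{thm}[Theorems \ref{thm:conv} and \ref{thm:comp}]\label{thm:intro}
Let $G$ be as above, with $k$ of any characteristic. Let $A$ be an oriented Borel--Moore homology theory with refined pull-backs and localization (Assumption \ref{ass:A}), and let $(R,F)$ be its formal group law.
\begin{enumerate}
\item There is an isomorphism of $R$-algebras $\Psi_A:\HF\to A_{G\times\Gm}(Z)$. It sends the generator $E_i$ of \eqref{eq:E} to the class of the component of $Z$ labelled by the $i$-th simple root. It identifies the polynomial representation with $A_{G\times\Gm}(\tN)$.
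\item If a smooth closed subgroup $L\subseteq G\times\Gm$ fixes $x$, then $\HF$ acts on $A_L(\cB_x)$.
\item Suppose that
\begin{equation}\tag{$*$}\label{eq:star}
[p]_F(x)\in pR\lbr x\rbr\quad\text{for every prime }p\le h.
\end{equation}
This holds for every $F$ if $h!$ is invertible in $R$. Then there is an isomorphism of $R$-algebras
\[A_{G\times\Gm}(Z)\cong\Ha,\]
and the corresponding isomorphism $\Ha\to\HF$ is standard (Definition \ref{def:std}).
\item Conversely, if a standard isomorphism $\Ha\to\HF$ exists, then \eqref{eq:star} holds.
\end{enumerate}
\end{thm}

An isomorphism is standard if it preserves the commutative subalgebra, together with its augmentation and the parameter ring, and multiplies each $T_i-1$ by a unit. The rational isomorphism of \cite{ZZ} has this shape. We do not determine in general when a non-standard isomorphism exists. However, for $\GL_p$ in odd characteristic $p=h$, the $K$-theoretic algebra is not isomorphic to $\Ha$ even as a ring (Proposition \ref{prop:GLp}).

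Part (3) applies to cobordism with $h!$ inverted, and to $K$-theory, elliptic theories and Morava $K$-theories at a prime $p>h$. For these theories $F$ is not isomorphic to $F_a$, so the isomorphism cannot come from a Riemann--Roch transformation. It is a change of coordinates in several variables, found by solving a system of linear equations. The obstructions lie in a module attached to the Catalan arrangement, and the main step is to show that this module has no $p$-torsion for $p>h$.

Parts (1) and (2) are the more elementary half of the theorem. The argument of \cite{ZZ} rests on the faithfulness of the polynomial representation, which fails at torsion primes (Example \ref{ex:unfaithful}). We use instead restriction to fixed points, in the manner of Kostant--Kumar \cite{KK} and Calm\`es--Zainoulline--Zhong \cite{CZZ}, together with the Bruhat filtration of \cite[\S7.6]{CG}. For particular theories, the convolution construction has been extended in other directions: by Eberhardt--Stroppel \cite{ES} for Chow groups, by Antor \cite{An} for $K$-theory and unequal parameters, and by Cri\c san \cite{Cr} for homology and $K$-theory with complex coefficients and more general representations of $G$.

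To our knowledge, parts (3) and (4) are new even for the classical affine Hecke algebra. The comparison theorems of \cite{Lus89}, \cite[Theorem 7.4]{HMSZ} and \cite[\S5.2]{ZZ} need rational coefficients. In type $A$, the isomorphisms of Brundan--Kleshchev \cite{BK} and Rouquier \cite{Ro} hold over any field, but at a fixed parameter $q\ne1$, whereas here we complete at $q=1$. Our main tool is the primitive derivation of K.~Saito \cite{Sa}, as used over $\C$ by Terao \cite{Te} and Yoshinaga \cite{Yo02}. We also use Yoshinaga's theorem \cite{Yo04} that the Catalan arrangement is free in characteristic zero. Freeness is known to persist modulo all but finitely many primes \cite{PT,To}, but we need the explicit bound $p>h$.

Section \ref{sec:alg} defines $\HF$ for arbitrary coefficients, and Section \ref{sec:conv} proves (1) and (2). Section \ref{sec:vf} treats the obstruction module, and Section \ref{sec:comp} proves (3) and (4).

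\section{The formal affine Hecke algebra}\label{sec:alg}

\subsection{Formal group algebras}
Let $T\subset B$ be a maximal torus with character lattice $\La$. Let $\Sigma\subset\La$ be the set of roots, with $\Sigma^+$ the weights of $\fn$. We write $\al_1,\dots,\al_n$ for the simple roots, $\La_r$ for the root lattice, and $W$ for the Weyl group. For each $w\in W$ we fix a reduced sequence $I_w$, and we put $\Sigma(w)=\Sigma^+\cap w\Sigma^-$. Let $\Gamma=\Z\ga$, with trivial $W$-action, and let $\cP=\Sym_\Z(\Gamma\oplus\La)$.

Let $(R,F)$ be a one-dimensional commutative formal group law. The formal group algebra $S=S_F=R\lbr\Gamma\oplus\La\rbr_F$ of \cite{CPZ} contains elements $x_\la$, for $\la\in\Gamma\oplus\La$, with $x_{\la+\mu}=F(x_\la,x_\mu)$. It is the power series ring over $R$ in the $x_\la$, where $\la$ runs over any basis of $\Gamma\oplus\La$. If $\cI$ is the augmentation ideal, then $\Gr S=R\otimes\cP$. The element $x_{\la-\mu}$ is a unit multiple of $x_\la-x_\mu$, and $u-s_\al(u)\in x_\al S$ for all $u\in S$; see \cite{CPZ} and \cite[\S3]{ZZ}. We abbreviate $x_{\pm\al_i}$ to $x_{\pm i}$.

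The ring $S$ is called \emph{$\Sigma$-regular} if no $x_\al$, $\al\in\Sigma$, is a zero divisor. This holds if $R$ is torsion-free, and also if all roots are primitive vectors of $\La$.

\subsection{The regular case}
Suppose that $S$ is $\Sigma$-regular. Let $Q=S[x_\al^{-1}\mid\al\in\Sigma]$, and let $Q_W=\bigoplus_wQ\de_w$ be the twisted group algebra, with $\de_wu=w(u)\de_w$. Write $\de_i=\de_{s_i}$. Following \cite{ZZ}, we define $\HF\subset Q_W$ to be the subalgebra generated by $S$ and the elements
\begin{equation}\label{eq:T}
T_i=1+\frac{x_\ga-x_i}{x_i}(1-\de_i).
\end{equation}
The action of $\HF$ on $Q$ preserves $S$. This is the \emph{polynomial representation}. With $\Delta_i(u)=(u-s_i(u))/x_i$, we have
\begin{equation}\label{eq:rel}
(T_i-1)u=s_i(u)(T_i-1)+(x_\ga-x_i)\Delta_i(u),\qquad u\in S.
\end{equation}
Here $\Delta_i(\cI^m)\subseteq\cI^{m-1}$, and $\Delta_i(x_\la)\equiv\langle\la,\al_i^\vee\rangle$ modulo $\cI$. Put
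\begin{equation}\label{eq:E}
E_i=x_{\al_i-\ga}\Big(\frac1{x_{-i}}+\frac1{x_i}\de_i\Big).
\end{equation}
Since $x_i^{-1}+x_{-i}^{-1}\in S$, we have $E_i\in S+S^\times(T_i-1)$. Hence $S$ and the $E_i$ also generate $\HF$. Up to a unit and the exchange of $\Sigma^+$ with $\Sigma^-$, the element $E_i$ is the generator $J^F_{\al_i}$ of \cite{ZZ}. The product $E_{I_w}$ of the $E_i$ along $I_w$ satisfies
\begin{equation}\label{eq:tri}
E_{I_w}\in\prod_{\al\in\Sigma(w)}\frac{x_{\al-\ga}}{x_\al}\,\de_w+\sum_{v<w}Q\de_v.
\end{equation}
So the $E_{I_w}$ are linearly independent over $S$.

\subsection{The general case}\label{ss:general}
Let $T_{ad}$ be the image of $T$ in the adjoint group, and let $G'=G\rtimes T_{ad}$. Its character lattice is $\La'=\La\oplus\La_r$, with roots $(\al,\al)$ and coroots $(\al^\vee,0)$. These roots are primitive, so the algebras $S'$ and $\HF'$ of $G'$ are defined for every $(R,F)$. The group $W$ fixes $0\oplus\La_r$ pointwise. Therefore the kernel $\fk$ of $S'\to S$ is generated by central elements of $\HF'$, namely the $x_\chi$ with $\chi$ in a basis of $0\oplus\La_r$.

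\begin{prop}\label{prop:PBW}
\begin{enumerate}
\item The $E_{I_w}$ form a basis of the left $S'$-module $\HF'$.
\item If $S$ is $\Sigma$-regular, then $\HF=\HF'/\fk\HF'$.
\end{enumerate}
\end{prop}

\begin{proof}
For semi-simple root data, the basis theorem is in \cite[\S4.1]{ZZ}. For $G'$, it is contained in Proposition \ref{prop:prim} below, applied with $k=\C$ and $A=\Omega\otimes_\Laz R$. The proof of that proposition does not use the present one.

For (2), the map $S'\to S$ extends to the twisted group algebras and sends $\HF'$ onto $\HF$. It takes the basis in (1) to an $S$-linearly independent set, so its kernel on $\HF'$ is $\fk\HF'$.
\end{proof}

\begin{definition}
For arbitrary $(R,F)$, we put $\HF=\HF'/\fk\HF'$.
\end{definition}

Thus $\HF$ is always free over $S$ with basis $E_{I_w}$. The polynomial representation, the operators $\Delta_i$ and the relation \eqref{eq:rel} descend from $G'$. By \eqref{eq:rel}, $\cI^m\HF$ is a two-sided ideal. If $F$ is induced from $(R_0,F_0)$ by a ring map $R_0\to R$, a comparison of bases gives
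\begin{equation}\label{eq:bc}
\HF=\varprojlim_m\ R\otimes_{R_0}\big(\mathbf H_{F_0}/\cI^m\mathbf H_{F_0}\big).
\end{equation}

\begin{example}\label{ex:classical}
For the additive law over $R$, we write $S_a$, $\Ha$ and $\la$ in place of $S_F$, $\HF$ and $x_\la$. The $T_i$ then satisfy the Coxeter relations, and $\Ha$ is the completion of $R\otimes H_{deg}$ with parameter $\ga$.

For $F_m(x,y)=x+y-xy$, we write $x_\la=1-e^{-\la}$ and $q=e^\ga$. The $T_i$ satisfy the braid relations and $(T_i-1)(T_i+q^{-1})=0$. The algebra $\mathbf H_{F_m}$ is the affine Hecke algebra completed at $q=1$, $e^\la=1$. See \cite[\S5.1]{ZZ} for both examples.
\end{example}

\begin{example}\label{ex:unfaithful}
Let $G$ be of type $E_8$, with $R=\F_2$ and $F=F_a$. Then $S$ is $\Sigma$-regular, and $w_0=-1$ acts trivially on it. By \eqref{eq:E}, we have $x_{\al_i-\ga}\de_i\in\HF$. Multiplying along $I_{w_0}$, we find that $\HF$ contains $\prod_{\al>0}x_{\al-\ga}\cdot(\de_{w_0}-1)$. This element is non-zero and acts on $S$ by zero.
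\end{example}

\section{Convolution on the Steinberg variety}\label{sec:conv}

\subsection{Equivariant oriented homology}
\begin{assumption}\label{ass:A}
$A$ is an oriented Borel--Moore homology theory on quasi-projective $k$-schemes \cite[Definition 5.1.3]{LM}, with gradings disregarded. It has refined Gysin pull-backs with the usual compatibilities (\cite[Chapter 6]{Ful}, \cite[\S6.6]{LM}). For every closed subscheme $Y\subseteq X$, the sequence $A(Y)\to A(X)\to A(X\setminus Y)\to0$ is exact.
\end{assumption}

In characteristic zero, $\Omega\otimes_\Laz R$ is such a theory for every $(R,F)$ \cite{LM}. Here $\Omega$ is algebraic cobordism and $\Laz$ is the Lazard ring. In any characteristic, so are Chow groups and the Grothendieck group of coherent sheaves, with any coefficients.

For a smooth linear algebraic group $H$, choose a good system $(U_j)$ of free open subsets of representations, as in \cite[\S3]{HM}. For an $H$-scheme $X$ with a linearized ample line bundle, put
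\[X_j=X\times^HU_j,\qquad A_H(X)=\varprojlim_jA(X_j).\]
Up to isomorphism of pro-objects, the system $(A(X_j))$ does not depend on the choice. This is proved in \cite[\S3]{HM} using only localization and homotopy invariance. We shall apply localization at finite level only.

From now on $H=G\times\Gm$, where $t\in\Gm$ acts on $\fg$ by $t^{-1}$, and $\ga$ is the standard character of $\Gm$. Put $T_H=T\times\Gm$ and $S_j=A(U_j/T_H)$. Computing with products of projective spaces, we see that $(S_j)$ is isomorphic to $(S/\cI^j)$ as a pro-ring. The element $x_\la$ corresponds to the first Chern class of the character $\la$. By homotopy invariance, $A(\tN_j)=A(\cB_j)=S_j$. Hence $A_H(\tN)=A_H(\cB)=S$.

Let $X\to\fg$ be an equivariant morphism, and put $\widetilde X=\tN\times_\fg X$. For $z\in A(Z_j)$ and $m\in A(\widetilde X_j)$, convolution is defined by
\[z*m=p_{13*}\,\mathrm{diag}^!(z\times m).\]
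Here $\mathrm{diag}$ is the diagonal of the smooth variety $\tN_j$, and $p_{13}$ forgets the middle factor of $\tN\times_\fg\tN\times_\fg X$. As in \cite[\S2.7]{CG} and \cite[\S6.2]{ZZ}, convolution is associative. It commutes with the transition maps, with restriction to subgroups, and with projective push-forward in $X$. So $A_H(Z)$ is an algebra acting on $A_H(\widetilde X)$. Push-forward along the diagonal $\tN\to Z$ gives a ring map $S\to A_H(Z)$. The resulting left $S$-module structure is the one defined by the first projection $Z\to\cB$.

\subsection{Rank-one computation}
In this subsection and the next, \emph{the roots are assumed to be primitive in $\La$}.

Let $P_i\supset B$ be the minimal parabolic subgroup attached to $\al_i$, and let $\fn_i$ be the Lie algebra of its unipotent radical. Put
\[Y_i=G\times^B\fn_i\subset\tN,\qquad Z_i=Y_i\times_{G\times^{P_i}\fn_i}Y_i\subset Z.\]
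Then $Z_i$ is a vector bundle over $\cB\times_{G/P_i}\cB$. It is the component of $Z$ labelled by $\al_i$.

Let $M$ be either $\pt$ or $\cB$. Taking $X=\fg\times M$ gives an action of $A_H(Z)$ on $A_H(\tN\times M)=A_H(\cB\times M)$. A class $f$ in this group has a restriction $f|_y\in S$ at each $T$-fixed point $y$ of $\cB\times M$, and $f|_{wy}=w(f|_y)$.

\begin{lemma}\label{lem:rank1}
For every $T$-fixed point $y$ of $M$,
\[([Z_i]*f)|_{(B,y)}=x_{\al_i-\ga}\Big(\frac{f|_{(B,y)}}{x_{-i}}+\frac{s_i(f|_{(B,s_iy)})}{x_i}\Big).\]
In particular, $[Z_i]$ acts on $A_H(\tN)=S$ as $E_i$.
\end{lemma}

\begin{proof}
Let $\pi:\cB\times M\to G/P_i\times M$ be the projection. Convolution with $[Z_i]$ is pull-back along the second projection of $Z_i$, followed by push-forward along the first. The first projection is the composite of $Z_i\to Y_i$, which is a base change of $\cB\to G/P_i$, and the inclusion $Y_i\subset\tN$. By base change and the projection formula, $[Z_i]*f=[Y_i]\cdot\pi^*\pi_*f$. The divisor $Y_i$ is cut out by a section of the line bundle associated with $\fn/\fn_i$, so $[Y_i]=x_{\al_i-\ga}$.

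The restriction of $\pi^*\pi_*f$ at $(B,y)$ is the push-forward to a point of the restriction of $f$ to $P_i/B\times\{y\}\cong\PP^1$. This line has fixed points $0=(B,y)$ and $\infty=(s_iB,y)$, with tangent weights $-\al_i$ and $\al_i$. By the projective bundle formula, $A_{T_H}(\PP^1)$ has the $S$-basis $1,[0]$. Since $x_{-i}$ is regular, a class on $\PP^1$ is determined by its restrictions at $0$ and $\infty$. Hence
\[x_ix_{-i}\,f|_{\PP^1}=x_i\,f|_0\,[0]+x_{-i}\,f|_\infty\,[\infty].\]
Push this forward, and use $f|_\infty=s_i(f|_{(B,s_iy)})$.
\end{proof}

\subsection{Restriction to fixed points}
Let $\iota:Z\to\tN\times\cB$ be the closed embedding $(x,b_1,b_2)\mapsto((x,b_1),b_2)$. It is induced by the projective map $\tN\to\fg\times\cB$ over $\fg$, so $\iota_*$ commutes with left convolution. For $z\in A_H(Z)$, put
\[z_w=(\iota_*z)|_{(B,wB)},\qquad
\Theta(z)=\sum_{w\in W}\frac{z_w}{w(\eta)}\,\de_w\in Q_W,\qquad\text{where }\eta=\prod_{\al>0}x_{-\al}.\]
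For $I_w=(i_1,\dots,i_l)$, let $\xi_w=[Z_{i_1}]*\cdots*[Z_{i_l}]$.

\begin{prop}\label{prop:prim}
Suppose that the roots are primitive.
\begin{enumerate}
\item The maps $\sigma_j:S_j^{\oplus W}\to A(Z_j)$, $(u_w)\mapsto\sum u_w\xi_w$, form an isomorphism of pro-objects. In particular, the $\xi_w$ form an $S$-basis of $A_H(Z)$.
\item $\Theta$ is an algebra isomorphism from $A_H(Z)$ onto the subalgebra of $Q_W$ generated by $S$ and the $E_i$. It sends $[Z_i]$ to $E_i$, and $\xi_w$ to $E_{I_w}$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\Theta$ is left $S$-linear. The unit of $A_H(Z)$ is the class of the diagonal. Its image under $\iota$ is the graph of $\tN\to\cB$, whose normal space at $(B,B)$ has weights $\Sigma^-$. So $\Theta(1)=1$. Lemma \ref{lem:rank1} with $M=\cB$ gives
\begin{equation}\label{eq:left}
\Theta([Z_i]*z)=E_i\,\Theta(z).
\end{equation}
Hence $\Theta(\xi_w)=E_{I_w}$.

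Let $O_w$ be the $G$-orbit of $(B,wB)$ in $\cB\times\cB$. Let $Z^w$ and $Z_{\le w}$ be the preimages in $Z$ of $O_w$ and of its closure. Then $Z^w$ is a vector bundle over $O_w$ with fiber $\fn\cap w\fn$. The stabilizer $B\cap wBw^{-1}$ is connected solvable with maximal torus $T$. So homotopy invariance gives $A(Z^w_j)=S_j$, through the first projection.

By the Bruhat decomposition, $\xi_w$ is the push-forward of a class on $Z_{\le w}$. Let $c_w\in S$ be the restriction of that class to the open subset $Z^w$. The normal space of $Z^w$ in $\tN\times\cB$ at $(0,B,wB)$ has the weights $\al-\ga$ for $\al\in\Sigma(w)$, and the weights $\be\in\Sigma^-\cap w\Sigma^-$. By the self-intersection formula,
\begin{equation}\label{eq:diag}
(\xi_w)_w=c_w\prod_{\al\in\Sigma(w)}x_{\al-\ga}\prod_{\be\in\Sigma^-\cap w\Sigma^-}x_\be.
\end{equation}
Divide by $w(\eta)=\prod_{\be\in w\Sigma^-}x_\be$ and compare with \eqref{eq:tri}. We obtain $c_w=1$.

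Choose a total order on $W$ refining the Bruhat order. It filters $Z$ by closed subschemes with successive differences $Z^w$. Since $c_w=1$, the localization sequence and induction along this filtration show that each $\sigma_j$ is surjective.

The maps $z\mapsto z_v$ are defined and $S_j$-linear at each finite level. The matrix $((\xi_w)_v)$ is triangular, with diagonal entries \eqref{eq:diag}. Its determinant $d$ is therefore a product of elements $x_\la$ with $\la$ primitive, say $N$ of them. By Cramer's rule, $d$ kills $\ker\sigma_j$. The leading form of $d$ is regular in $\Gr S$, so $du\in\cI^{m+N}$ implies $u\in\cI^m$. Thus the annihilators of $d$ in the $S/\cI^m$ form a zero pro-object, and so do the kernels of the $\sigma_j$. This proves (1).

By (1), the algebra $A_H(Z)$ is generated by $S$ and the $[Z_i]$. So $\Theta$ is multiplicative by \eqref{eq:left}, and it has the stated image. It is injective because the $E_{I_w}$ are linearly independent.
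\end{proof}

\subsection{Arbitrary reductive groups}
\begin{theorem}\label{thm:conv}
Let $G$ be connected reductive, and let $A$ satisfy Assumption \ref{ass:A}.
\begin{enumerate}
\item There is an isomorphism of $R$-algebras $\Psi_A:\HF\to A_H(Z)$ which is the identity on $S$ and sends $E_i$ to $[Z_i]$. It identifies the polynomial representation with $A_H(\tN)$.
\item If a smooth closed subgroup $L\subseteq H$ fixes $x$, then $\HF$ acts on $A_L(\cB_x)$ by convolution.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $G'$ of \S\ref{ss:general} has the same varieties $\cB$, $\tN$, $Z$ and $Z_i$ as $G$. For $G'$, statement (1) is Proposition \ref{prop:prim} together with Lemma \ref{lem:rank1}.

Put $H'=G'\times\Gm$, and use one system $(U_j)$ for both $H'$ and $H$. The map $Z\times^HU_j\to Z\times^{H'}U_j$ is a torsor under $H'/H=T_{ad}$, whose character group is $0\oplus\La_r$. By localization and homotopy invariance, passing to the complement of the zero section of a line bundle takes the quotient of $A$ by the image of the first Chern class. Applying this to a basis of $0\oplus\La_r$, we get
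\[A(Z\times^HU_j)=A(Z\times^{H'}U_j)/\fk\,A(Z\times^{H'}U_j).\]
By Proposition \ref{prop:prim}(1), this system is pro-isomorphic to $((S/\cI^j)^{\oplus W})_j$, with basis $\xi_w$. So the restriction $A_{H'}(Z)\to A_H(Z)$ is a surjective algebra map with kernel $\fk A_{H'}(Z)$. Hence $A_H(Z)\cong\HF'/\fk\HF'=\HF$. Restriction also takes $A_{H'}(\tN)=S'$ onto $A_H(\tN)=S$, compatibly with the actions. This proves (1).

For (2), restrict from $H$ to $L$ and take $X=\{x\}$.
\end{proof}

\begin{remark}
For $A=\Omega\otimes_\Laz R$, the description of the pro-system shows that $A_H(Z)$ is the completed tensor product $\Omega_H(Z)\hat\otimes_\Laz R$ used in \cite{ZZ}. Also, Lemma \ref{lem:rank1} involves smooth varieties only, so it is valid for every equivariant oriented cohomology theory in the sense of \cite[\S6.1]{ZZ}. Restricting from $G'$ to $G$, we see that for all such theories $[Z_i]$ acts on $A_H(\tN)$ as $E_i$, with no condition on $R$.
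\end{remark}

\section{Invariant vector fields in characteristic $p>h$}\label{sec:vf}

Let $p>h$ be a prime. The order of $W$ is a product of degrees, each at most $h$, so it is prime to $p$. The determinant of the Cartan matrix and the ratios of squared root lengths within a component divide $|W|$, so they are also prime to $p$. Put $\cP_{(p)}=\Z_{(p)}\otimes\cP$, and consider the graded map
\[\ev:\Hom_W(\La,\cP_{(p)})\longrightarrow\prod_{\al\in\Sigma}\cP_{(p)}/(\al-\ga),\qquad
\theta\mapsto(\theta(\al))_{\al\in\Sigma}.\]
The aim of this section is the following result.

\begin{theorem}\label{thm:coker}
For $p>h$, every graded piece of $\coker(\ev)$ is a free $\Z_{(p)}$-module.
\end{theorem}

\subsection{The primitive derivation}\label{ss:prim}
In this subsection $\Sigma$ is irreducible, and $K$ is either $\C$ or $\overline\F_p$. Let $V$ be the dual of $K\otimes\La_r$, and let $\cO=K[V]$. The group $W$ acts faithfully on $V$ as a reflection group, and it preserves a non-degenerate symmetric form.

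Since $|W|$ is invertible in $K$, the usual invariant theory applies \cite[Chapter V, \S\S5--6]{Bo}. We have $\cO^W=K[f_1,\dots,f_n]$, with $f_i$ homogeneous of degree $e_i+1$. The exponents $e_i$ do not depend on $K$, and they satisfy
\[1\le e_1\le\dots\le e_{n-1}<e_n=h-1,\qquad \sum e_i=nh/2.\]
The Jacobian of the $f_i$ is a non-zero multiple of $\prod_{\al>0}\al$.

\begin{lemma}\label{lem:v}
There is $v\in V$ such that $f_i(v)=0$ for $i<n$, $f_n(v)\ne0$, and $\al(v)\ne0$ for all $\al\in\Sigma$.
\end{lemma}

\begin{proof}
The characteristic polynomial of a Coxeter element $c$ is divisible by the $h$-th cyclotomic polynomial. So $c$ has an eigenvector $v\neq0$ whose eigenvalue has order $h$. Invariants of degree between $1$ and $h-1$ vanish at $v$. Since the $f_i$ have no common zero other than $0$, we have $f_n(v)\ne0$.

Over $\C$, an eigenvector of $c$ with eigenvalue of order $h$ lies on no reflecting hyperplane \cite[Chapter V, \S6]{Bo}. In characteristic $p$, let $\chi$ be the character by which the stabilizer of the line $Kv$ acts on that line. This stabilizer has order prime to $p$. So $\chi$ lifts to a complex character, with the same kernel, which occurs in the complex reflection representation. Therefore $\ker\chi$ fixes a complex eigenvector of $c$ with eigenvalue of order $h$, and so it contains no reflection.
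\end{proof}

Regard $\cT=\Der_K(\cO^W)$ as a module of invariant rational vector fields on $V$. Its regular elements form the submodule $\cL=\Der_K(\cO)^W$. A vector field has degree $d$ if it sends linear forms to functions of degree $d$. Put
\[\cL_3=\{\theta\in\cL\mid\al^3\text{ divides }\theta(\al)\text{ for all }\al\in\Sigma\}.\]
The primitive derivation is $D=\partial/\partial f_n\in\cT$. By the Jacobian formula, it has at most simple poles, and these lie along the reflecting hyperplanes. For $\theta\in\cL$, define the invariant rational vector field $\nabla_D\theta$ by $(\nabla_D\theta)(\la)=D(\theta(\la))$ for $\la\in V^*$.

Over $\C$, the next proposition belongs to the theory of \cite{Sa,Te,Yo02}. We give a proof that also works for $p>h$.

\begin{prop}\label{prop:seq}
The operator $\nabla_D$ induces an exact sequence of $\cO^W$-modules
\[0\longrightarrow\cL_3\longrightarrow\cL\xrightarrow{\ \nabla_D\ }\cT/\cL\longrightarrow0,\]
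in which $\nabla_D$ lowers degrees by $h$. Consequently, the Hilbert series of $\cL_3$ does not depend on $K$.
\end{prop}

\begin{proof}
We use two observations. First, an $s_\al$-invariant rational function has even order along $\al=0$. So if it has at most a simple pole there, it has none. Second, the Euler field is $\sum(e_i+1)f_i\,\partial/\partial f_i$, and at the point $v$ of Lemma \ref{lem:v} it equals $hf_n(v)D$. Hence
\begin{equation}\label{eq:euler}
(Dg)(v)=\frac{\deg g}{hf_n(v)}\,g(v)\qquad\text{for homogeneous }g\in\cO.
\end{equation}

\emph{The map is well defined.} The function $(\nabla_D\theta)(f_j)$ is invariant and has at most simple poles. It therefore lies in $\cO^W$, and so $\nabla_D\theta\in\cT$. For $g\in\cO^W$ we have $\nabla_D(g\theta)=g\nabla_D\theta+D(g)\theta$. Thus $\nabla_D$ is $\cO^W$-linear modulo $\cL$.

\emph{The map is surjective.} Let $\theta_i\in\cL$ be the gradient of $f_i$. It has degree $e_i$. The determinant of the matrix $((\nabla_D\theta_i)(f_j))$ is an invariant polynomial of degree $2\sum e_i-nh=0$, hence a constant. By \eqref{eq:euler}, its value at $v$ is
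\[\prod_{i=1}^n\frac{e_i}{hf_n(v)}\cdot\det(\theta_i(f_j))(v).\]
The last factor is non-zero because the Jacobian does not vanish at $v$. The $e_i$ are non-zero in $K$ because $1\le e_i<h$. So the $\nabla_D\theta_i$ form a basis of $\cT$.

\emph{The kernel is $\cL_3$.} Fix a root $\al$. By the first observation, $Dg$ is regular along $\al=0$ for every $s_\al$-invariant polynomial $g$.

We claim that $D(\al)$ has a pole along $\al=0$. Suppose not. Since $D(\al)$ is anti-invariant under $s_\al$, the quotient $D(\al)/\al$ is then regular there. Let $\pi=\prod_{\be\in W\al}\be\in\cO^W$. Write $\pi=\al^2g$, with $g$ invariant under $s_\al$ and prime to $\al$. Then $D\pi/\pi=2D(\al)/\al+Dg/g$ is regular along $\al=0$. By invariance, it is regular along every component of $\pi=0$. So it is a polynomial of degree $-h$, and $D\pi=0$. This contradicts \eqref{eq:euler}, since $\pi(v)\ne0$ and $\deg\pi=|W\al|$ divides $|W|$. The claim follows.

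Now let $\theta\in\cL$. If $\la\in V^*$ is fixed by $s_\al$, then so is $\theta(\la)$, and $D(\theta(\la))$ is regular along $\al=0$. Further, $\theta(\al)=\al g$ with $g$ invariant under $s_\al$, and
\[D(\theta(\al))=gD(\al)+\al Dg.\]
By the claim, $\nabla_D\theta$ is regular along $\al=0$ if and only if $\al$ divides $g$. As $g$ is $s_\al$-invariant, this is equivalent to $\al^3\mid\theta(\al)$.

Finally, the Hilbert series of $\cT$ is determined by the $e_i$. That of $\cL$ is independent of $K$, since taking $W$-invariants commutes with base change over $\Z_{(p)}$. The exact sequence then determines the Hilbert series of $\cL_3$.
\end{proof}

\subsection{The Catalan arrangement}
We use the following result in characteristic zero.

\begin{theorem}[Yoshinaga, Ziegler]\label{thm:YZ}
Let $\Sigma$ be irreducible and $K=\C$. Let $\theta\in\Der_\C(\cO)$ satisfy $\al^3\mid\theta(\al)$ for all $\al\in\Sigma$. Then $\theta$ is the value at $\ga=0$ of some $\tilde\theta\in\Der_\C(\cO)\otimes\C[\ga]$ such that $\al(\al-\ga)(\al+\ga)$ divides $\tilde\theta(\al)$ for all $\al\in\Sigma$.
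\end{theorem}

Indeed, the hyperplanes $\ga=0$, $\al=0$ and $\al=\pm\ga$ form the cone over the Catalan arrangement, which is free by \cite{Yo04}. For a free arrangement, the logarithmic vector fields killing $\ga$ map onto the vector fields of the multirestriction to $\ga=0$; see \cite{Zi} or \cite[\S1]{Yo12}. Here the multirestriction is the Coxeter arrangement with multiplicity $3$.

\begin{proof}[Proof of Theorem \ref{thm:coker}]
In each degree, the source and target of $\ev$ are free of finite rank, and they commute with base change. Let $\cK_K$ be the kernel of $K\otimes\ev$. It suffices to prove the coefficientwise inequality
\begin{equation}\label{eq:ineq}
\Hilb(\cK_{\overline\F_p})\le\Hilb(\cK_\C),
\end{equation}
for then the rank of $\ev$ does not drop modulo $p$.

The Cartan matrix is invertible over $\Z_{(p)}$. So $\Z_{(p)}\otimes\La$ is the direct sum of its invariants $\La_0$ and the localized root lattices $\La_1,\dots,\La_s$ of the irreducible components. Let $\cK_{K,a}$ denote the kernel for the lattice $\La_a$ alone. Then
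\[\cK_K=\Hom(\La_0,K\otimes\cP)^W\oplus\bigoplus_{a=1}^s\cK_{K,a}\otimes\Sym_K\Big(K\otimes\bigoplus_{b\ne a}\La_b\Big)^W.\]
The spaces of invariants in this formula have Hilbert series independent of $K$. So we may assume that $\Sigma$ is irreducible and $\La=\La_r$.

In the notation of \S\ref{ss:prim}, $\cK_K$ consists of the $\theta\in\cL\otimes K[\ga]$ such that $\al-\ga$ divides $\theta(\al)$ for all $\al\in\Sigma$. Applying this condition to $-\al$ shows that $\al+\ga$ divides $\theta(\al)$. Invariance under $s_\al$ shows that $\al$ divides $\theta(\al)$. Moreover, $\ga\theta\in\cK_K$ implies $\theta\in\cK_K$. So setting $\ga=0$ gives an injection $\cK_K/\ga\cK_K\to\cL_3$, and therefore
\[\Hilb(\cK_K)\le\frac{\Hilb(\cL_3)}{1-t}.\]
For $K=\C$ the injection is bijective, by Theorem \ref{thm:YZ} and averaging over $W$, so equality holds. The right-hand side is independent of $K$ by Proposition \ref{prop:seq}. This proves \eqref{eq:ineq}.
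\end{proof}

\section{Comparison with the degenerate affine Hecke algebra}\label{sec:comp}

\subsection{Standard isomorphisms}
\begin{definition}\label{def:std}
An isomorphism of $R$-algebras $\Phi:\Ha\to\HF$ is \emph{standard} if
\begin{enumerate}
\item it maps $S_a$ onto $S_F$, the augmentation ideal onto the augmentation ideal, and $R\lbr\ga\rbr$ onto $R\lbr x_\ga\rbr$;
\item for each $i$, there is $u_i\in S_F^\times$ such that $\Phi(T_i-1)=u_i(T_i-1)$.
\end{enumerate}
\end{definition}

By \eqref{eq:bc}, a standard isomorphism induces one after any base change $R\to R'$.

\begin{theorem}\label{thm:comp}
For any connected reductive $G$ and any $(R,F)$, the following are equivalent.
\begin{enumerate}
\item There is a standard isomorphism $\Phi:\Ha\to\HF$.
\item $[p]_F(x)\in pR\lbr x\rbr$ for every prime $p\le h$.
\end{enumerate}
When they hold, $\Phi$ can be chosen so that $\Phi(\ga)=x_\ga$, $\Phi(\la)\equiv x_\la$ modulo $\cI^2$, and $u_i\equiv1$ modulo $\cI$.
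\end{theorem}

Together with Theorem \ref{thm:conv}, this gives parts (3) and (4) of Theorem \ref{thm:intro}.

\subsection{Construction of the isomorphism}
We first reduce to torsion-free coefficients. Over a torsion-free ring $R$, let $\ell(x)\in(\Q\otimes R)\lbr x\rbr$ be the logarithm of $F$. Write $R_{(p)}=\Z_{(p)}\otimes R$.

\begin{lemma}\label{lem:lift}
If $(R,F)$ satisfies \eqref{eq:star}, then $F$ is induced from a law $F_0$ over a torsion-free ring $R_0$ whose logarithm lies in $(R_0)_{(p)}\lbr x\rbr$ for every prime $p\le h$.
\end{lemma}

\begin{proof}
We use the following facts from \cite[Appendix A2]{Ra}. The Lazard ring is a graded polynomial ring $\Z[a_1,a_2,\dots]$ with $\deg a_i=i$. If $r>1$ is a power of a prime $p$, we may choose signs so that $a_{r-1}\equiv p\,m_{r-1}$ modulo decomposables in $\Q\otimes\Laz$, where $m_{r-1}$ is the coefficient of $x^r$ in the logarithm. Over an $\F_p$-algebra, a non-zero $p$-series has its lowest term in a degree which is a power of $p$.

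Let $v_r$ be the coefficient of $x^r$ in the universal $p$-series $\ell^{-1}(p\ell(x))$. Modulo decomposables,
\[v_r\equiv(p-p^r)m_{r-1}\equiv(1-p^{r-1})a_{r-1}.\]
So $a'_{r-1}=v_r+p^{r-1}a_{r-1}$ may replace $a_{r-1}$ as a polynomial generator. Let $R_0\subset\Q\otimes\Laz$ be obtained from $\Laz$ by adjoining $a'_{r-1}/p$, for all primes $p\le h$ and all powers $r>1$ of $p$. It is again a polynomial ring. By \eqref{eq:star}, the image of $a'_{r-1}$ in $R$ is divisible by $p$. So the classifying map $\Laz\to R$ extends to $R_0$.

Fix $p\le h$. All the $v_r$ vanish in $R_0/p$, so $[p]_{F_0}(x)=p\,g(x)$ with $g\in xR_0\lbr x\rbr$. The derivative of the logarithm is integral, so $\ell(x)=\sum c_mx^m/m$ with $c_m\in R_0$. Then
\[\ell(x)=\frac1p\,\ell(p\,g(x))=\sum_{m\ge1}c_m\frac{p^{m-1}}m\,g(x)^m,\]
and $p^{m-1}/m\in\Z_{(p)}$.
\end{proof}

The next proposition provides the change of coordinates.

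\begin{prop}\label{prop:phi}
Suppose that $R$ is torsion-free, and that $\ell\in R_{(p)}\lbr x\rbr$ for every prime $p\le h$. Then there is a $W$-equivariant additive map $\phi:\La\to\cI$ such that, for all $\la\in\La$ and $\al\in\Sigma$,
\begin{equation}\label{eq:phi}
\phi(\la)\equiv x_\la\pmod{\cI^2},\qquad\phi(\al)\equiv x_\ga\pmod{x_{\al-\ga}}.
\end{equation}
\end{prop}

\begin{proof}
Let $R'$ be one of the rings $R$, $R_{(p)}$ and $\Q\otimes R$, and form $S$ and $\cI$ over $R'$. For $m\ge2$, let $\cS_m(R')$ be the set of equivariant additive maps $\La\to\cI/\cI^m$ that satisfy \eqref{eq:phi} modulo $\cI^m$. The set $\cS_2(R')$ consists of the single map $\la\mapsto x_\la$. We show that $\cS_{m+1}(R')\to\cS_m(R')$ is surjective.

\emph{Case 1: $\ell\in R'\lbr x\rbr$.} This covers $\Q\otimes R$, and $R_{(p)}$ for $p\le h$. The elements $y_\la=\ell(x_\la)$ are additive in $\la\in\Gamma\oplus\La$. They identify $S$ equivariantly with the completion of $R'\otimes\cP$, and the ideal $(x_{\al-\ga})$ with $(y_\al-y_\ga)$. The map
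\[\phi_0(\la)=\frac{x_\ga}{y_\ga}\,y_\la\]
is an exact solution of \eqref{eq:phi}. If $\phi\in\cS_m(R')$, then $\phi-\phi_0$ solves the associated homogeneous equations modulo $\cI^m$. In the coordinates $y$, these equations and the $W$-action are graded. So the polynomial representative of $\phi-\phi_0$ of degree less than $m$ solves them exactly. Adding $\phi_0$ to it gives a lift of $\phi$.

\emph{Case 2: $R'=R_{(p)}$ with $p>h$.} Let $\phi\in\cS_m(R')$. Lift it to an additive map $\tilde\phi:\La\to\cI/\cI^{m+1}$, and make $\tilde\phi$ equivariant by averaging. The elements $\tilde\phi(\al)-x_\ga$ define a class
\[\epsilon\in R'\otimes\prod_{\al\in\Sigma}\big(\cP/(\al-\ga)\big)_m.\]
Any other equivariant lift differs from $\tilde\phi$ by an element of $R'\otimes\Hom_W(\La,\cP_{(p)})_m$. Hence $\phi$ lifts to $\cS_{m+1}(R')$ if and only if $\epsilon$ vanishes in $R'\otimes\coker(\ev)_m$. By Case 1, it vanishes there after tensoring with $\Q$. By Theorem \ref{thm:coker}, this module is free over $R'$, and so it is torsion-free. Therefore $\phi$ lifts.

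\emph{Case 3: $R'=R$.} The lifts of a given $\phi\in\cS_m(R)$ are the solutions of a finite system of inhomogeneous linear equations over $R$. By Cases 1 and 2, the system is solvable over $R_{(p)}$ for every prime $p$. So it is solvable over $R$.

We can now choose a compatible sequence in the sets $\cS_m(R)$. Its limit satisfies \eqref{eq:phi}: the ideal $(x_{\al-\ga})$ is closed, because it is generated by a coordinate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}, $(2)\Rightarrow(1)$]
By Lemma \ref{lem:lift} and \eqref{eq:bc}, we may assume the hypotheses of Proposition \ref{prop:phi}. Then $S_a$ and $S_F$ are $\Sigma$-regular. Take $\phi$ as in that proposition.

We first show that $\phi(\al)\in x_\al S$ for every root $\al$. Since $\langle\al,\al^\vee\rangle=2$, the root $\al$ is primitive or twice a primitive vector. If it is primitive, then $S/x_\al S$ is a power series ring over $R$, hence torsion-free. It also satisfies $2\phi(\al)=\phi(\al)-s_\al\phi(\al)\in x_\al S$, and the assertion follows. If $\al=2\omega$, then $\al=\omega-s_\al\omega$, and so $\phi(\al)=\phi(\omega)-s_\al\phi(\omega)\in x_\al S$.

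Comparing linear terms and using \eqref{eq:phi}, we obtain
\[\phi(\al)=b_\al x_\al,\qquad x_\ga-\phi(\al)=b'_\al(x_\ga-x_\al),\qquad\text{with }b_\al,b'_\al\in1+\cI.\]
Extend $\phi$ to a continuous $R$-algebra map $S_a\to S_F$ by $\ga\mapsto x_\ga$. It is equivariant, and it induces the identity of $R\otimes\cP$, so it is an isomorphism. It sends each root $\al$ to a unit multiple of $x_\al$. Hence $u\de_w\mapsto\phi(u)\de_w$ defines an isomorphism $\Phi$ of twisted group algebras. By \eqref{eq:T},
\[\Phi(T_i-1)=\frac{x_\ga-\phi(\al_i)}{\phi(\al_i)}(1-\de_i)=\frac{b'_{\al_i}}{b_{\al_i}}\,(T_i-1).\]
So $\Phi$ maps $\Ha$ onto $\HF$, and it has all the stated properties.
\end{proof}

\subsection{Necessity of the condition}
\begin{proof}[Proof of Theorem \ref{thm:comp}, $(1)\Rightarrow(2)$]
Let $p\le h$. After base change we may assume that $pR=0$, and we must show that $[p]_F=0$. Let $\phi:S_a\to S_F$ be the restriction of $\Phi$. Apply $\Phi$ to \eqref{eq:rel}. Since $1$ and $T_i-1$ are linearly independent over $S_F$, we find that
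\begin{equation}\label{eq:nec}
\phi s_i=s_i\phi,\qquad
\phi(\ga-\al_i)\,\phi(\Delta_iu)=u_i(x_\ga-x_i)\,\Delta_i(\phi(u))\quad\text{for }u\in S_a.
\end{equation}
In particular, $\phi$ is $W$-equivariant.

Suppose first that some coroot $\al^\vee$ is divisible by $p$ in $\La^\vee$. Then $p=2$, the root $\al$ is primitive, and $s_\al$ acts trivially on $S_a$. So it acts trivially on $S_F$. This gives $x_\al=x_{-\al}$, that is, $[2]_F(x_\al)=0$. As $x_\al$ is a coordinate, $[2]_F=0$.

Otherwise, for each $i$ there is $\la\in\La$ with $\langle\la,\al_i^\vee\rangle$ prime to $p$. Take $u=\la$, and then $u=\phi^{-1}(x_\la)$, in \eqref{eq:nec}. We see that $\phi(\ga-\al_i)$ and $x_\ga-x_i$ generate the same ideal. By equivariance,
\begin{equation}\label{eq:ideals}
\phi\big((\al-\ga)S_a\big)=x_{\al-\ga}S_F\qquad\text{for all }\al\in\Sigma.
\end{equation}

Let $p=2$, and fix a root $\al$. The substitution $\ga\mapsto\al$ identifies $S_F/(x_{\al-\ga})$ with $R\lbr\La\rbr_F$. If $\al$ is primitive, we use that $\al-\ga=-\al-\ga$ in $S_a$. By \eqref{eq:ideals}, $x_{-\al-\ga}$ vanishes under the substitution, so $[2]_F(x_{-\al})=0$. If $\al=2\omega$, then $\al=0$ in $S_a$. By \eqref{eq:ideals}, $x_\ga$ vanishes under the substitution, so $[2]_F(x_\omega)=0$. In both cases $[2]_F=0$.

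Let $p$ be odd. Every integer from $1$ to $h-1$ is the height of a root, so there is a root $\be$ of height $p-1$. Write $\be=\be_1+\dots+\be_{p-1}$ with the $\be_j$ simple, and put $\be_p=-\be$. Let $\rho^\vee$ be half the sum of the positive coroots. The homomorphism
\[S_a\to R\lbr\ga\rbr,\qquad\ga\mapsto\ga,\qquad\la\mapsto\langle\la,\rho^\vee\rangle\ga\quad(\la\in\La)\]
kills all the $\be_j-\ga$, because each $\be_j$ has height $1$ modulo $p$. So the ideal generated by the $\be_j-\ga$ meets $R\lbr\ga\rbr$ in zero. By \eqref{eq:ideals}, the ideal generated by the $x_{\be_j-\ga}$ meets $R\lbr x_\ga\rbr$ in zero. But $\sum_j(\be_j-\ga)=-p\ga$, so this ideal contains $x_{-p\ga}=[p]_F(x_{-\ga})$. Hence $[p]_F=0$.
\end{proof}

\subsection{The classical affine Hecke algebra}
\begin{corollary}\label{cor:K}
The completed affine Hecke algebra $\mathbf H_{F_m}$ over $R$ admits a standard isomorphism with $\Ha$ if and only if $h!$ is invertible in $R$. In particular, the two algebras are isomorphic over $\Z[1/h!]$, and over $\Z_p$ and $\F_p$ for every $p>h$.
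\end{corollary}

\begin{proof}
The series $[p]_{F_m}(x)=1-(1-x)^p$ has the coefficient $\pm1$ in degree $p$. So it lies in $pR\lbr x\rbr$ if and only if $p$ is invertible.
\end{proof}

\begin{example}
Let $G=\mathrm{PGL}_2$, so that $h=2$ and $\La=\Z\al$. For $F_m$ over $\Z[1/2]$, a solution of \eqref{eq:phi} is the rescaled Cayley transform
\[\phi(\al)=(1+q^{-1})\,\frac{e^\al-1}{e^\al+1}.\]
It is odd in $\al$, its linear term is $x_\al$, and it equals $1-q^{-1}=x_\ga$ when $e^\al=q$.
\end{example}

Finally, the bound $p>h$ cannot be weakened to $p\ge h$, even if arbitrary isomorphisms are allowed.

\begin{prop}\label{prop:GLp}
Let $p$ be an odd prime, $G=\GL_p$ and $R=\F_p$. Then $\mathbf H_{F_m}$ and $\Ha$ are not isomorphic as rings.
\end{prop}

\begin{proof}
In both cases $S$ is a domain on which $W$ acts faithfully. So a central element lies in $Q$, and hence in $S$ by \eqref{eq:tri}. By \eqref{eq:rel}, the center is $S^W$. Consider a surjection of the algebra onto a commutative domain $C$ of Krull dimension two, and let $C_0$ be the image of the center. Let $\varepsilon_1,\dots,\varepsilon_p$ be the standard basis of $\La$.

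For $\Ha$, the assignment $T_i\mapsto1$, $\varepsilon_j\mapsto a-j\ga$ respects the Coxeter relations and \eqref{eq:rel}. It defines a surjection onto $C=\F_p\lbr a,\ga\rbr$. The automorphism $a\mapsto a+\ga$ permutes the images of the $\varepsilon_j$, so it fixes $C_0$. Hence $C_0$ and $C$ have different fraction fields.

For $\mathbf H_{F_m}$, take any such surjection. By the quadratic and braid relations, all the $T_i$ have the same image, which is $1$ or $-q^{-1}$. Relation \eqref{eq:rel} gives $T_ix_i=x_\ga$ in $C$. So all the $e^{\al_i}$ map to $q$, or all map to $q^{-1}$. The images of the $e^{\varepsilon_j}$ are therefore $X,qX,\dots,q^{p-1}X$ in some order. Thus $C$ is a quotient of $\F_p\lbr X-1,q-1\rbr$, and it equals this ring because it has dimension two.

The image of $\prod_je^{\varepsilon_j}$ is a power of $q$ times $X^p$. So $C_0$ contains $\F_p\lbr X^p-1,q-1\rbr$, and $C=C_0[X]$. The ring $C_0$ also contains the image of $\sum_je^{\varepsilon_j}$, which is $(q-1)^{p-1}X$. Hence $C_0$ and $C$ have the same fraction field. This distinguishes the two rings.
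\end{proof}

\begin{thebibliography}{HMSZ14}

\bibitem[An25]{An} J.~Antor, \emph{Geometric realizations of affine Hecke algebras with unequal parameters}, preprint (2025), arXiv:2505.02942.

\bibitem[Bo68]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[BK09]{BK} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009), 451--484.

\bibitem[CPZ13]{CPZ} B.~Calm\`es, V.~Petrov, and K.~Zainoulline, \emph{Invariants, torsion indices and oriented cohomology of complete flags}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 405--448.

\bibitem[CZZ14]{CZZ} B.~Calm\`es, K.~Zainoulline, and C.~Zhong, \emph{Equivariant oriented cohomology of flag varieties}, arXiv:1409.7111.

\bibitem[CG97]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, Boston, 1997.

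\bibitem[Cr26]{Cr} D.~Cri\c san, \emph{Convolution algebras associated to representations}, preprint (2026), arXiv:2606.19783.

\bibitem[ES21]{ES} J.~N.~Eberhardt and C.~Stroppel, \emph{Motivic Springer theory}, arXiv:2109.00305.

\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, Berlin, 1998.

\bibitem[HM13]{HM} J.~Heller and J.~Malag\'on-L\'opez, \emph{Equivariant algebraic cobordism}, J. Reine Angew. Math. \textbf{684} (2013), 87--112.

\bibitem[HMSZ14]{HMSZ} A.~Hoffnung, J.~Malag\'on-L\'opez, A.~Savage, and K.~Zainoulline, \emph{Formal Hecke algebras and algebraic oriented cohomology theories}, Selecta Math. \textbf{20} (2014), 1213--1245.

\bibitem[KL87]{KL} D.~Kazhdan and G.~Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. \textbf{87} (1987), 153--215.

\bibitem[KK86]{KK} B.~Kostant and S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. \textbf{62} (1986), 187--237.

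\bibitem[LM07]{LM} M.~Levine and F.~Morel, \emph{Algebraic cobordism}, Springer, Berlin, 2007.

\bibitem[Lus88]{Lus88} G.~Lusztig, \emph{Cuspidal local systems and graded Hecke algebras, I}, Publ. Math. IH\'ES \textbf{67} (1988), 145--202.

\bibitem[Lus89]{Lus89} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem[PT18]{PT} E.~Palezzato and M.~Torielli, \emph{Free hyperplane arrangements over arbitrary fields}, arXiv:1803.09908.

\bibitem[Ra86]{Ra} D.~Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, Orlando, 1986.

\bibitem[Ro08]{Ro} R.~Rouquier, \emph{2-Kac--Moody algebras}, preprint (2008), arXiv:0812.5023.

\bibitem[Sa93]{Sa} K.~Saito, \emph{On a linear structure of the quotient variety by a finite reflexion group}, Publ. RIMS \textbf{29} (1993), 535--579.

\bibitem[Te02]{Te} H.~Terao, \emph{Multiderivations of Coxeter arrangements}, Invent. Math. \textbf{148} (2002), 659--674.

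\bibitem[To19]{To} M.~Torielli, \emph{Freeness for multiarrangements of hyperplanes over arbitrary fields}, arXiv:1912.09266.

\bibitem[Yo02]{Yo02} M.~Yoshinaga, \emph{The primitive derivation and freeness of multi-Coxeter arrangements}, Proc. Japan Acad. Ser. A \textbf{78} (2002), 116--119.

\bibitem[Yo04]{Yo04} M.~Yoshinaga, \emph{Characterization of a free arrangement and conjecture of Edelman and Reiner}, Invent. Math. \textbf{157} (2004), 449--454.

\bibitem[Yo12]{Yo12} M.~Yoshinaga, \emph{Freeness of hyperplane arrangements and related topics}, arXiv:1212.3523.

\bibitem[ZZ14]{ZZ} G.~Zhao and C.~Zhong, \emph{Geometric representations of the formal affine Hecke algebra}, arXiv:1406.1283.

\bibitem[Zi89]{Zi} G.~Ziegler, \emph{Multiarrangements of hyperplanes and their freeness}, in Singularities (Iowa City, 1986), Contemp. Math. \textbf{90}, Amer. Math. Soc., 1989, 345--359.

\end{thebibliography}
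\end{document}
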